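\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sk}{\mathsf k}
\newcommand{\sr}{\mathsf r}
\newcommand{\sL}{\mathsf L}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Sets of lengths in Krull monoids with class groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite and has a prime divisor in each class. It is conjectured that, apart from four small groups, the system of sets of lengths of $H$ determines $G$. We prove that, for every group $G$ of exponent $n$, this system determines $G$ up to a direct summand whose order is bounded in terms of $n$. It determines exactly all invariant factors of $G$ except for a bounded number of the largest ones. Furthermore, we prove the conjecture for $C_m^N\oplus F$, where $F$ is an arbitrary finite abelian group and $N$ is large, and for all but finitely many groups whose exponent is a given product of two primes.
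\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Krull monoid with finite class group $G$, and suppose that there is a prime divisor in each class (rings of integers of number fields are the basic examples). The set of lengths $\sL(a)$ of $a\in H$ consists of all $k$ such that $a$ is a product of $k$ atoms. The system $\{\sL(a)\mid a\in H\}$ depends only on $G$ and is denoted by $\mathcal L(G)$. The Characterization Problem, which has its roots in a question of Narkiewicz, asks for the converse. We say that $G$ is {\it characterized} if $\mathcal L(G)=\mathcal L(G')$ implies $G\cong G'$ for every finite abelian group $G'$. The conjecture is that all groups with Davenport constant $\mathsf D(G)\ge4$ are characterized (\cite[Chapter 7.3]{GH}).

Little information is known to be encoded in $\mathcal L(G)$ for a general group. The Davenport constant is one such piece. Another one comes from the set of minimal distances $\Delta^*(G)$, whose maximum can be read off from $\mathcal L(G)$ and was found by Geroldinger and Zhong \cite{GZ16}.

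\medskip
\noindent
{\bf Theorem A.} {\it If $|G|\ge3$, then $\max\Delta^*(G)=\max\{\exp(G)-2,\sr(G)-1\}$, where $\sr(G)$ is the rank of $G$.}

\medskip
The conjecture has been proved for $C_n^2$ by Schmid \cite{Sc09} and for groups of rank at most two by Geroldinger and Schmid \cite{GS19}. After the work in \cite{GZ17, Zh18a, Zh18b}, it was recently proved for all homocyclic groups by Zhong \cite{Zh26}. If the rank is large compared with the exponent, then Theorem A and Zhong's formula for cross numbers in \cite[Section 3]{Zh26} give access to the rank and to the smallest invariant factor. The other invariant factors are more difficult to see, because a summand of large rank imitates the sets of lengths of smaller summands. Moreover, even the Davenport constant is unknown in this range. For instance, Liu \cite{Li26} showed that, for a fixed nontrivial $p$-group $F$ of odd order, $\mathsf D(C_2^N\oplus F)$ exceeds its classical lower bound by a quantity of order $\log N$.

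Our main result recovers all but boundedly many invariant factors, with no hypothesis on the structure of the group. For a prime power $q$, let $\sr_q(G)$ be the largest $k$ such that $C_q^k$ embeds into $G$.

\begin{theorem}\label{1.1}
For every $n\ge2$ there is an $s=s(n)\in\N$ with the following property. Let $G$ and $G'$ be finite abelian groups with $\exp(G)=n$ and $\mathcal L(G)=\mathcal L(G')$. Then
\begin{enumerate}
\item $\exp(G')\le s$.
\item $\sr_q(G)=\sr_q(G')$ for every prime power $q$ with $\max\{\sr_q(G),\sr_q(G')\}\ge s$.
\end{enumerate}
In particular, the $j$-th largest invariant factors of $G$ and $G'$ coincide for all $j\ge s$, and $G\cong K\oplus F$, $G'\cong K\oplus F'$ for groups $K,F,F'$ with $|F|$ and $|F'|$ bounded in terms of $n$.
\end{theorem}

By a different method we also recover the bounded summand, if the remaining part of the group is homocyclic.

\begin{theorem}\label{1.2}
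Let $m\ge2$ and let $F$ be any finite abelian group. Then $C_m^N\oplus F$ is characterized for all sufficiently large $N$.
\end{theorem}

\begin{corollary}\label{1.3}
Let $n$ be a product of two primes, not necessarily distinct. Then all but finitely many finite abelian groups of exponent $n$ are characterized.
\end{corollary}

The proofs give no explicit values for the constants, and we do not obtain Corollary \ref{1.3} for arbitrary exponents.

The main idea is to compare the two ends of long sets of lengths, rather than to use only their differences. Section \ref{2} contains the background and the lemma which makes this comparison possible. We bound the exponent in Section \ref{3} and prove Theorem \ref{1.1} in Section \ref{4}. Theorem \ref{1.2} and Corollary \ref{1.3} are proved in Section \ref{5}.

\section{Background on zero-sum sequences and on long sets of lengths}\label{2}

For $a,b\in\Z$ we write $[a,b]$ for the set of integers between $a$ and $b$, and $\{x\}$ is the fractional part of a real number $x$. Let $G$ be a finite abelian group and let $n$ be a multiple of $\exp(G)$. If $G\cong C_{q_1}\oplus\ldots\oplus C_{q_l}$ with prime powers $q_i$, then we set
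\[
\sk^*(G)=\sum_{i=1}^l\Big(1-\frac1{q_i}\Big)=\sum_{q=p^a}\frac{p-1}{q}\,\sr_q(G)\,.
\]

Let $G_0\subset G$. The elements $S=g_1\cdot\ldots\cdot g_l$ of the free abelian monoid $\mathcal F(G_0)$ are called sequences. We denote by $|S|=l$ the length, by $\sigma(S)$ the sum, by $\mathsf v_g(S)$ the multiplicity of $g$, and by $\sk(S)=\sum 1/\ord(g_i)$ the cross number of $S$. The sequences with sum zero form the monoid $\mathcal B(G_0)$, whose atoms are the minimal zero-sum sequences, and $\mathsf D(G)$ is the maximal length of an atom over $G$. By \cite[Theorem 3.4.10]{GH} we have $\mathcal L(G)=\{\sL(B)\mid B\in\mathcal B(G)\}$. The set $G_0$ is an LCN-set if all atoms over $G_0$ have cross number at least one.

We call an atom {\it tight} if its cross number is one. Tight atoms have length at most $n$. A sequence is {\it pure} if it is a product of atoms of the form $g^{\ord(g)}$, and {\it reduced} if it is divisible by no such atom. All $n$-th powers are pure, and $\sk(Z)\in\sL(Z)$ for pure $Z$. If a zero-sum sequence $B'$ arises from a zero-sum sequence $B$ by deleting at most $a$ terms and adding at most $a$ terms, then at most $a$ atoms of any factorization are destroyed, whence
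\begin{equation}\label{lip}
|\max\sL(B)-\max\sL(B')|\le a\,.
\end{equation}

\begin{lemma}\label{2.1}
Let $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$.
\begin{enumerate}
\item $1+\sum(n_i-1)\le\mathsf D(G)\le n_r(1+\log|G|)$. If $G$ is a $p$-group, then $\sk(U)\le\sk^*(G)+1$ for all atoms $U$.
\item Suppose that $\mathsf D(G)\ge4$ and $\mathcal L(G)=\mathcal L(G')$. Then $\mathsf D(G)=\mathsf D(G')$, and if $G$ embeds into $G'$, then $G\cong G'$. If $r\ge\max\{n_r,20\}$, then $\exp(G')\le r+1$ and $r/4\le\sr(G')\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. See \cite[Chapters 5.1 and 5.5]{GH}.

2. For the first assertions see \cite[Section 2]{Zh26}. Let $n'=\exp(G')$ and $r'=\sr(G')$. Each element of $\Delta^*(G)$ divides an element of $\Delta^*(G')$ and conversely (\cite[Corollary 4.3.16]{GH}). Thus Theorem A gives $\max\{n'-2,r'-1\}=r-1$. Since $[1,r-1]\subset\Delta^*(G)$ by \cite[Lemma 3.1]{GZ16}, we also get $\lfloor3r/4\rfloor\in\Delta^*(G')$. By \cite[Theorem 1.1]{Zh18a},
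\[
\Delta^*(G')\subset[1,\max\{r'-1,\lfloor n'/2\rfloor-1\}]\cup[n'-r'-1,n'-2]\,.
\]
If $r'<r$, then $n'=r+1$, and it follows that $r'\ge r/4$.
\end{proof}

For a sequence $(L_M)_{M\ge1}$ of sets of lengths we define its {\it lower end} and its {\it upper end} by
\[
\Gamma^-=\bigcup_M(L_M-\min L_M)\quad\text{and}\quad\Gamma^+=\bigcup_M(\max L_M-L_M)\,.
\]

\begin{lemma}\label{2.2}
Let $L_M\in\mathcal L(G)$ with $\min L_M\to\infty$ and $\liminf(\max L_M/\min L_M)\ge\rho>1$. Suppose that $\Gamma^+$ misses $n$ consecutive positive integers. Then there are an atom $U$ with $\sk(U)\ge\rho$, whose support $G_0$ is an {\rm LCN}-set, and an $A\in\mathcal B(G)$ with $\sL(A)=L_M$ for some $M$, such that
\begin{enumerate}
\item[(a)] $\sL(U^k)-k\subset\Gamma^-$ for all $k\in\N$.
\item[(b)] $\max\sL(A)+\sk(Z)-\sL(AZ)\subset\Gamma^+$ for all pure $Z\in\mathcal F(G_0)$. In particular, $n(\sk(X)-\ell)\in\Gamma^+$ for all $X\in\mathcal B(G_0)$ and $\ell\in\sL(X)$.
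\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_M=\sL(B_M)$, and fix a shortest and a longest factorization of each $B_M$. After passing to a subsequence we may suppose that each $\mathsf v_g(B_M)$ is constant modulo $\ord(g)$, and that it is either constant or tends to infinity. Let $G_1$ be the set of all $g$ of the second kind. Similarly, we may suppose that the multiplicity of each atom in the chosen factorizations is constant or tends to infinity.

Let $W$ be an atom with unbounded multiplicity in the longest factorizations. Since $\{n,n\sk(W)\}\subset\sL(W^n)$, we have $\sk(W)\le1$, and all multiples of $n-n\sk(W)$ lie in $\Gamma^+$. Thus $W$ is tight. Therefore $\max L_M-\sk(B_M)$ is constant. Let $A$ be the first member of the subsequence. If $Z\in\mathcal F(G_1)$ is pure and $M$ is large, then $B_M=AZZ'$ with $Z'$ pure, and $\max L_M=\max\sL(A)+\sk(ZZ')$. This gives (b) for $G_1$ (for the second statement take $Z=X^n$). As $\Gamma^+\subset\N_0$, the set $G_1$ is an LCN-set.

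Since $\liminf\sk(B_M)/\min L_M\ge\rho$, some atom $U$ with unbounded multiplicity in the shortest factorizations has $\sk(U)\ge\rho$. It satisfies (a), and $\supp(U)\subset G_1$.
\end{proof}

For an LCN-set $G_0$, let $\tG$ be the quotient of $\Z^{G_0}$ by the subgroup generated by the tight atoms. Each element of $\tG$ is the class $[T]$ of some $T\in\mathcal F(G_0)$, and $\ord([g])=\ord(g)$ for $g\in G_0$. We denote by $Q$ the kernel of $\sigma\colon\tG\to\langle G_0\rangle$, and we set
\[
\|y\|=\min\{\sk(T)\mid T\in\mathcal F(G_0),\ [T]=y\}\qquad\text{for }y\in\tG\,.
\]
This norm is subadditive, and $\|-y\|\le n\|y\|$. Closely related extensions of $\langle G_0\rangle$ are used by Zhong \cite[Section 3]{Zh26}. If $\ord(g)=p^am$ with $p\nmid m$, then we call $[g^m]$ a {\it primary generator}. It has order $p^a$ and norm at most $p^{-a}$.

\begin{lemma}\label{2.3}
Let $\tG\cong C_{q_1}\oplus\ldots\oplus C_{q_l}$ with prime powers $q_i$. There are primary generators $y_1,\ldots,y_l$ with $q_i\mid\ord(y_i)$ such that each $y\in\tG$ has a unique expansion $y=\sum a_iy_i$ with digits $a_i\in[0,q_i-1]$. We have
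\[
\|y\|\le\sum_{i=1}^l\frac{a_i}{\ord(y_i)}\le\sk^*(\tG)\le\sk^*(G)+\log_2|Q|\,.
\]
\end{lemma}

\begin{proof}
A generating set of a finite abelian $p$-group contains an element of maximal order, and this element generates a direct summand. We choose it and continue by induction in the factor group. The last inequality holds since $\sr_q(\tG)\le\sr_q(G)+\sr_p(Q)$ for all powers $q$ of $p$.
\end{proof}

The next lemma rests on the argument with minimal generating sets from \cite[Lemma 3.5]{GZ16}.

\begin{lemma}\label{2.4}
Let $\psi\colon\mathcal B(G_0)\to\Q/\Z$ be a homomorphism which vanishes on pure sequences, and let $q$ be a prime power dividing the order of its image. Then there are nonempty reduced $X,\overline X\in\mathcal B(G_0)$ such that $\psi(X)\ne0$, $X\overline X$ is pure, and $\sk(X\overline X)\le\sr_q(\langle G_0\rangle)+1$.
\end{lemma}

\begin{proof}
We extend $\psi$ to the subgroup of $\Z^{G_0}$ generated by $\mathcal B(G_0)$ and set $\widehat G=\Z^{G_0}/\ker\psi$. The kernel of $\widehat G\to\langle G_0\rangle$ is cyclic. Let $q=p^a$ and $j=p^{a-1}n'$, where $n'$ is the largest divisor of $n$ coprime to $p$. Then $j\widehat G$ is a $p$-group of rank at most $\sr_q(\langle G_0\rangle)+1$, so it is generated by this many of the classes of $g^j$, $g\in G_0$. It contains the class of $Y^j$, where $Y\in\mathcal B(G_0)$ satisfies $j\psi(Y)\ne0$. Let $X$ be a reduced representative of this class supported on those $g$, and let $X\overline X=\prod_{g\in\supp(X)}g^{\ord(g)}$.
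\end{proof}

\noindent
{\bf Asymptotic conventions.} From now on we consider sequences of groups, whose index is suppressed, together with a parameter $r\to\infty$. The symbols $O$ and $o$ and the word ``bounded'' refer to this sequence, and $x\gg r$ means that $x\ge cr$ for a constant $c>0$. We freely pass to subsequences and omit initial members. Lemma \ref{2.2} is applied to each group separately, and no estimate depends on its parameter $M$. By Lemma \ref{2.1}, groups of bounded exponent and of rank at most $r$ have Davenport constant $O(r)$.

\section{A bound for the exponent}\label{3}

In the situation of Lemma \ref{2.2}, the number $n(\sk(U)-1)$ lies in both ends. We show that an element of large order allows us to keep the two ends apart.

\begin{proposition}\label{3.1}
Let $n$ be fixed, and consider a sequence of pairs $(G,G')$ with $\exp(G)=n$, $r=\sr(G)\to\infty$, and $\mathcal L(G)=\mathcal L(G')$. Then $\exp(G')=O(1)$.
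\end{proposition}

\begin{proof}
Suppose that $N=\exp(G')\to\infty$. We fix a constant $C$ with $n\mathsf D(G)\le Cr$ and an integer $l>30C$. By Lemma \ref{2.1} we have $N\le r+1$ and $\sr(G')\ge r/4$, and the smallest invariant factor of $G'$ is bounded. Thus we may suppose that $G'\supset C_p^{\lceil r/5\rceil}\oplus\langle h\rangle$, where $\ord(h)=N$ and $p$ is a fixed prime dividing $N$. We may also suppose that either $N=o(r)$, and then we set $\kappa=1$, or $N\gg r$, and then we set $\kappa=200l$. The number $\tau=N/(2p\kappa)-1$ tends to infinity and is at most $r/30$. So there is a real number
\[
D\in\sqrt\tau+\tau\Z\quad\text{with}\quad r/20\le D\le r/12\,.
\]

We choose disjoint index sets $I_+,I_-$ and integers $k_i\in\{0,1,\kappa,-\kappa\}$ with
\[
\sum_{i\in I_+}k_i=lN\quad\text{and}\quad\sum_{i\in I_-}k_i=-N\,,
\]
where each sum has at most $r/100$ nonzero terms. Let $w_i=|k_i|/(2\kappa)$ if $k_i\ne0$, and $w_i=1$ otherwise. We adjust the numbers of zero terms so that $D_\pm=\sum_{i\in I_\pm}w_i-1$ satisfy $D\le D_\pm<D+1$. Then $|I_+|+|I_-|\le r/5$, and we take independent elements $x_i\in C_p^{\lceil r/5\rceil}$. We set
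\[
g_i=x_i+k_ih\quad\text{and}\quad c_\pm=\sum_{i\in I_\pm}x_i=\sum_{i\in I_\pm}g_i\,.
\]
On sequences over these elements we define an additive weight by $w(g_i)=w_i/p$ and $w(c_\pm)=1/p$.

A zero-sum sequence satisfies $\mathsf v_{g_i}\equiv-\mathsf v_{c_\pm}\pmod p$ for $i\in I_\pm$. Hence there are three types of atoms. The first type is $c_\pm^p$, of weight one. The second type is
\[
A_{\pm,j}=c_\pm^j\prod_{i\in I_\pm}g_i^{p-j}\quad\text{with } j\in[1,p-1]\quad\text{and}\quad w(A_{\pm,j})=1+D_\pm(1-j/p)\,.
\]
An atom $W$ of the third type is a product of factors $g_i^p$ whose numbers $k_i$ form a minimal zero-sum sequence modulo $N/p$. We write their sum as $\nu(W)N/p$, so that $|\nu(W)|\le\kappa$. If $\nu(W)=0$, then this sequence is $0$, $\kappa(-\kappa)$ or $1^\kappa(-\kappa)$, and $w(W)=1$. Otherwise it either has no term $-\kappa$, or it has no term $\kappa$ and fewer than $\kappa$ terms equal to $1$. In all cases
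\[
0\le w(W)-1-\tau|\nu(W)|\le2(\kappa-1)|\nu(W)|\,.
\]

Let $B=A_{+,1}^pA_{-,1}^{pl}$ and $L_M=\sL(B^M)$. For a factorization $z$ of $B^M$, let $\beta_\pm(z)\in\N_0$ be the sum of $1-j/p$ over its atoms $A_{\pm,j}$, and let $\lambda(z)$ be the sum of $|\nu(W)|$ over its atoms of the third type. Then its length is
\begin{equation}\label{e31}
|z|=w(B^M)-D_+\beta_+(z)-D_-\beta_-(z)-\tau\lambda(z)-\eta(z)\,,
\end{equation}
where $0\le\eta(z)\le2(\kappa-1)\lambda(z)$. The numbers $k_i$ of the terms of $B$ have sum zero, so $B$ is a product of atoms of weight one, and $\max L_M=w(B^M)$.

Let $z_0$ be the factorization into the atoms $A_{\pm,1}$, and let $b_\pm=\beta_\pm(z_0)-\beta_\pm(z)$. For each $i\in I_\pm$, the atoms of the third type in $z$ contain exactly $b_\pm$ factors $g_i^p$. Therefore $b_\pm\ge0$,
\begin{equation}\label{e32}
\lambda(z)\ge p\,|lb_+-b_-|\,,
\end{equation}
and $\tau\lambda(z)+\eta(z)\le(b_++b_-)r/200$. It follows that
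\begin{equation}\label{e33}
|z|-|z_0|=D_+b_++D_-b_--\tau\lambda(z)-\eta(z)\ge(b_++b_-)r/30\,.
\end{equation}
In particular, $\min L_M=|z_0|$.

By \eqref{e31}, the positive elements of $\Gamma^+$ are at least $\tau$. So we may apply Lemma \ref{2.2} to the sets $L_M\in\mathcal L(G)$. It gives $\gamma=n(\sk(U)-1)\in\Gamma^-\cap\Gamma^+$ with $0<\gamma\le Cr$. Note that $\tau\lambda(z)=O(r)$ implies $\eta(z)=O(1)$, because $\kappa=1$ or $\tau\gg r$. Thus \eqref{e33} yields $\gamma=Db-\tau\lambda+O(1)$, where $b=b_++b_-\in[1,l-1]$. For such $b$ we have $lb_+\ne b_-$, so $\lambda\ge1$ by \eqref{e32}. On the other hand, \eqref{e31} yields $\gamma=D\beta+\tau\lambda'+O(1)$ with $\beta,\lambda'\in\N_0$. Hence
\[
D(b-\beta)=\tau(\lambda+\lambda')+O(1)\,.
\]
This shows that $b-\beta\in[1,l-1]$ and that $(b-\beta)\sqrt\tau$ has bounded distance from $\tau\Z$. This is impossible for large $\tau$.
\end{proof}

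\section{The large ranks}\label{4}

In this section $n$ is fixed, and $G$ and $G'$ have exponents dividing $n$ and ranks at most $r$. The maximal cross number of an atom is unknown in general. We first show that $\sk^*(G)$ is an asymptotic upper bound for those atoms whose powers have few lengths.

\begin{lemma}\label{4.1}
Let $U$ be an atom such that $G_0=\supp(U)$ is an {\rm LCN}-set and $|\sL(U^{2n^2})|=O(1)$. Let $X$ be a zero-sum sequence dividing $U^{2n}$. Then each factorization of $X$ has $O(1)$ atoms which are not tight, and
\[
\sk(X)-\max\sL(X)=\|[X]\|+O(1)\,.
\]
Moreover, the norm takes only $O(1)$ values on $Q$.
\end{lemma}

\begin{proof}
Let $V$ be the set of all numbers $\sk(X)-\ell$ with $X$ as above and $\ell\in\sL(X)$. Since $U^{2n^2}X^{-n}$ is pure, we have
\begin{equation}\label{e41}
\sk(U^{2n^2})-n(\sk(X)-\ell)\in\sL(U^{2n^2})\,,
\end{equation}
and thus $|V|=O(1)$. The partial products of the non-tight atoms of a factorization give distinct elements of $V$. This proves the first assertion.

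Any two zero-sum divisors of $U^{2n}$ in the same class are joined by a chain of such divisors in which neighbours differ by a tight atom. Indeed, we can alternately remove atoms $g^{\ord(g)}$ until the sequence is reduced, and multiply by a tight atom. Along the chain, $\sk(X)-\max\sL(X)$ stays in $V$, and by \eqref{lip} it changes by at most $n$ in each step. Thus it changes by at most $n|V|$ altogether. A representative of $[X]$ with minimal cross number has no tight divisor. So it divides $U^n$, and its factorizations have bounded length. The remaining assertions follow, since all norms lie in $\frac1n\Z$.
\end{proof}

The next proof combines the sunflower lemma \cite{ER60}, random sampling as for locally decodable codes \cite{KT00}, and the polynomial argument for codes with few distances, which goes back to Delsarte \cite{De73}.

\begin{proposition}\label{4.2}
Under the assumptions of Lemma \ref{4.1} we have $\sk(U)\le\sk^*(G)+o(r)$.
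\end{proposition}

\begin{proof}
By Lemmas \ref{4.1} and \ref{2.3} it suffices to show that $\log|Q|=o(r)$. So we fix $\varepsilon>0$ and prove that $\log|Q|\le\varepsilon rn\log n+o(r)$ along a subsequence of any given sequence. Note that $|G_0|\le|U|=O(r)$.

We call a nonempty sequence $S$ {\it $k$-extendable} if there are sequences $P_1,\ldots,P_k$, possibly empty, with pairwise disjoint supports such that each $SP_i$ is a tight atom over $G_0$. A tight atom is $k$-extendable for every $k$.

\begin{enumerate}
\item[{\bf A1.}] There are a set $Z\subset G_0$ with $|Z|\le n\varepsilon r$, integers $k^*\to\infty$, and a family $\mathcal S$ of $k^*$-extendable sequences with the following properties. Each $g\in G_0$ occurs in $O(1)$ members of $\mathcal S$, and each tight atom over $G_0\setminus Z$ is divisible by a member of $\mathcal S$.
\end{enumerate}

{\it Proof of \,{\bf A1}}. By induction on $j\in[0,n]$ we find a constant $k_j\ge2$ and data as above, with $|Z|\le j\varepsilon r$, such that each $k_j$-extendable sequence over $G_0\setminus Z$ of length at most $j$ is divisible by a member of $\mathcal S$. The case $j=0$ is trivial.

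For the step from $j$ to $j+1$, let $\mathcal W$ be the set of all $(nk_j+1)$-extendable sequences of length $j+1$ without a proper $k_j$-extendable divisor. Each $g$ occurs in only $O(1)$ members of $\mathcal W$. Otherwise the sunflower lemma gives members $SR_1,\ldots,SR_{k_j}$, where $g\mid S$ and the $R_i$ are nonempty with disjoint supports. We can extend these one after another to tight atoms $SR_iP_i$ such that the $R_iP_i$ have disjoint supports. Then $S$ is $k_j$-extendable, which is impossible.

Let $\mathcal W_k$ consist of the $k$-extendable members of $\mathcal W$. By a diagonal argument we may suppose that $\beta(k)=\lim|\mathcal W_k|/r$ exists for all $k$. These limits are finite and non-increasing in $k$. We choose $k_{j+1}>nk_j$ with $\beta(k_{j+1})<\inf\beta+\varepsilon$. Then we decrease $k^*$, letting it tend to infinity so slowly that $|\mathcal W_{k_{j+1}}\setminus\mathcal W_{k^*}|\le\varepsilon r$. We add one term of each member of this difference to $Z$, and we add $\mathcal W_{k^*}$ to $\mathcal S$. \qed{(Proof of {\bf A1})}

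\smallskip
We identify the reduced sequences over $G_0\setminus Z$ with the elements of the group $\mathcal X=\prod_{g\in G_0\setminus Z}\Z/\ord(g)\Z$.

\begin{enumerate}
\item[{\bf A2.}] There is a function $f\colon\mathcal X\to\frac1n\Z$ with $f(0)=0$, which is a sum of functions depending on $O(1)$ coordinates each, such that $f(X)=\|[X]\|+o(r)$ uniformly for all zero-sum sequences $X\in\mathcal X$.
\end{enumerate}

{\it Proof of \,{\bf A2}}. We colour $\mathcal S$ with $O(1)$ colours such that members of the same colour have disjoint supports. Starting with $X$, we run through the colours and divide the current sequence by the largest possible power of each member of the current colour. Let $X_0$ be the result and $f(X)=\sk(X_0)$. Each $\mathsf v_g(X_0)$ depends on $O(1)$ coordinates of $X$, and $X_0$ has no tight divisor.

Next we put each element of $G_0$ into a set $R$ independently with probability $(k^*)^{-1/(2n)}$. For $S\in\mathcal S$, the probability that no $P\in\mathcal F(R)$ extends $S$ to a tight atom is at most $\exp(-\sqrt{k^*})$. For each such $S$ we add the terms of one extension to $R$. As $|\mathcal S|=O(r)$, we obtain a set $R$ with $|R|=o(r)$ such that the classes of its elements generate all $[S]$ with $S\in\mathcal S$. Thus $[X]=[X_0T]$ for a reduced $T\in\mathcal F(R)$. If $X$ has sum zero, then so has $X_0T$, and $X_0T\mid U^{2n}$. Lemma \ref{4.1} shows first that $\max\sL(X_0T)\le|T|+O(1)=o(r)$, and then that $\sk(X_0)=\|[X]\|+o(r)$. \qed{(Proof of {\bf A2})}

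\smallskip
The classes of the zero-sum sequences in $\mathcal X$ form a subgroup $Q'\subset Q$ of index at most $n^{|Z|}$. We may suppose that each of the boundedly many values of the norm on $Q$ is either $o(r)$ or $\gg r$. Counting short sequences, we see that only $e^{o(r)}$ classes have a norm of the first kind. Hence there are zero-sum sequences $X_1,\ldots,X_u\in\mathcal X$ with $u\ge|Q'|e^{-o(r)}$ and $\|[X_i]-[X_j]\|\gg r$ for $i\ne j$. By {\bf A2}, the numbers $f(X_i-X_j)$ with $i\ne j$ are nonzero and take $o(r)$ values. Let $\Phi$ be the monic polynomial having these values as simple roots. The $u$ functions $X\mapsto\Phi(f(X-X_j))$ are linearly independent, as one sees by evaluating at the $X_i$. They lie in the span of the functions depending on $o(r)$ coordinates, and this space has dimension $e^{o(r)}$. Thus $|Q'|\le e^{o(r)}$, as required.
\end{proof}

We now construct the sets of lengths which detect the ranks. Let $m\ge2$ divide $n$, let $q_1,\ldots,q_k$ be distinct prime powers dividing $m$, where $k\ge1$, and let $\mathbf d=(d_0,\ldots,d_k)\in\N_0^{k+1}$. Consider the group
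\[
K=C_m^{d_0+1}\oplus C_{q_1}^{d_1}\oplus\ldots\oplus C_{q_k}^{d_k}
\]
with a basis consisting of $e$ and of elements $e_{i,\nu}$, where $i\in[0,k]$ and $\nu\in[1,d_i]$. Here $e$ and $e_{0,\nu}$ have order $m$, and $e_{i,\nu}$ has order $q_i$ for $i\ge1$. We set
\[
c=e-\sum_\nu e_{0,\nu}+\sum_{i\ge1}\sum_\nu e_{i,\nu}\quad\text{and}\quad\mathbf f(j)=\big(\{j/m\},\{-j/q_1\},\ldots,\{-j/q_k\}\big)\,.
\]
For $j\in[1,m]$, let $A_j$ be the zero-sum sequence which is the product of $c^j$ and a reduced sequence of basis elements. Comparing the multiplicities of $c$ and $e$, we see that $A_1,\ldots,A_m$ are atoms. The only other atoms over $c$ and the basis are pure, and
\begin{equation}\label{e42}
\sk(A_j)=1+\mathbf f(j)\cdot\mathbf d\,.
\end{equation}

\begin{proposition}\label{4.3}
Let $m,q_1,\ldots,q_k$ be fixed. Suppose that $K\subset G$, that $\mathcal L(G)=\mathcal L(G')$, and that
\begin{enumerate}
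\item[(a)] $d_0\to\infty$, $d_0=o(r)$, and $\sk^*(G')\le\sk^*(K)+o(r)$.
\item[(b)] For each $i\in[1,k]$ there is an $i'\in[1,k]$ with $q_i\mid q_{i'}$ and $d_{i'}\gg r$.
\item[(c)] For each fixed nonzero $(b_1,\ldots,b_k)\in\Z^k$, eventually $d_0\nmid b_1d_1+\ldots+b_kd_k$.
\end{enumerate}
Let $q\mid m$ be a prime power which equals one of the $q_i$ or divides none of them. Then eventually $\sr_q(G')\ge\sr_q(K)$.
\end{proposition}

\begin{proof}
Let $L_M=\sL(A_1^{mM})$, $\rho=\sk(A_1)$, and $\mathbf g(j)=j\mathbf f(1)-\mathbf f(j)\in\N_0^{k+1}$. Then $\mathbf g(1)=0$, and $g_i(j)=j-\lceil j/q_i\rceil\ge1$ for $i\ge1$ and $j\ge2$. Consider a factorization of $A_1^{mM}$ whose atoms containing $c$ are $A_{j_1},A_{j_2},\ldots$. Then $\sum j_a=mM$, and by \eqref{e42} its length is
\[
mM\rho-\sum_a\mathbf f(j_a)\cdot\mathbf d=mM+\sum_a\mathbf g(j_a)\cdot\mathbf d\,.
\]
Thus $\min L_M=mM$, $\max L_M=mM\rho$, and $\Gamma^\pm\subset\mathcal M^\pm\cdot\mathbf d$. Here $\mathcal M^-$ is the monoid generated by the $\mathbf g(j)$, and $\mathcal M^+$ is the set of integer vectors in the monoid generated by the $\mathbf f(j)$.

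\begin{enumerate}
\item[{\bf A.}] If $\mathbf x\in\Z^{k+1}$ is bounded, $\mathbf a\in\mathcal M^+$, and $\mathbf x\cdot\mathbf d=\mathbf a\cdot\mathbf d$, then $\mathbf x=\mathbf a$.
\end{enumerate}

Indeed, with $i,i'$ as in (b), we have $a_{i'}=O(1)$ and $a_i\le na_{i'}$. So (c) gives $x_i=a_i$ for all $i\ge1$, and then $x_0=a_0$. The case $\mathbf a=0$ shows that a bounded vector $\mathbf x\in\frac1n\Z^{k+1}$ is determined by $\mathbf x\cdot\mathbf d$.

The positive elements of $\Gamma^+$ are at least $d_0$, so Lemma \ref{2.2} applies in $G'$. Let $U$ and $G_0\subset G'$ be as given there. For fixed $l$, the elements of $\sL(U^l)-l$ are $O(r)$ and lie in $\mathcal M^-\cdot\mathbf d$. By (b), they are of the form $\mathbf x\cdot\mathbf d$ with bounded $\mathbf x\in\mathcal M^-$. In particular, $|\sL(U^l)|=O(1)$. Since $\rho=\sk^*(K)+o(r)$, Proposition \ref{4.2} and (a) give
\begin{equation}\label{e43}
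\rho\le\sk(U)\le\rho+o(r)\,.
\end{equation}

Let $X\mid U^{2n}$ be a zero-sum sequence and $\ell\in\sL(X)$. By \eqref{e41}, there is a bounded vector $\mathbf x(X,\ell)\in\frac1n\Z^{k+1}$ with
\[
\sk(X)-\ell=\mathbf x(X,\ell)\cdot\mathbf d\,.
\]
Lemma \ref{2.2}(b) and {\bf A} imply that $n\mathbf x(X,\ell)\in\mathcal M^+$. A difference of two lengths of $X$ is a difference of two lengths of $U^{2n}$. So the residue $\Psi(X)$ of $\mathbf x(X,\ell)$ modulo $\Z^{k+1}$ does not depend on $\ell$. It is additive on products dividing $U^{2n}$ and vanishes on pure sequences. Hence it extends to a homomorphism $\Psi\colon\mathcal B(G_0)\to(\Q/\Z)^{k+1}$ vanishing on pure sequences.

We determine $\Psi(U)$. The vector $n\mathbf x(U,1)$ lies in $\mathcal M^+\cap\mathcal M^-$. The linear form $\omega(\mathbf x)=m(1-1/q_1)x_0-x_1$ vanishes at $\mathbf f(1)$ and at $\mathbf f(m)=0$, and it is positive at $\mathbf f(j)$ for $j\in[2,m-1]$. Moreover, $\omega(\mathbf g(j))=-\omega(\mathbf f(j))\le0$. Therefore $n\mathbf x(U,1)=b\,\mathbf f(1)$ for some $b\in\N$, that is, $n(\sk(U)-1)=b(\rho-1)$. As $\rho\gg r$, it follows from \eqref{e43} that $b=n$. Thus $\Psi(U)\equiv\mathbf f(1)$.

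Let $i$ be the index with $q_i=q$, and let $i=0$ if $q$ divides none of the $q_i$. Then $q$ divides the order of $\Psi_i(U)$. Let $X,\overline X$ be given by Lemma \ref{2.4} for $\Psi_i$. We choose lengths $\ell,\overline\ell$ of them and set $\mathbf s=\mathbf x(X,\ell)+\mathbf x(\overline X,\overline\ell)$. Then $\mathbf s$ is an integer vector with $n\mathbf s\in\mathcal M^+$ and $s_i>0$. Now $f_i(j)>0$ implies $f_0(j)>0$, and also $f_{i'}(j)>0$ whenever $q\mid q_{i'}$. So the corresponding coordinates of $\mathbf s$ are at least one, and
\[
\sr_q(G')-1\ge\sk(X\overline X)-\ell-\overline\ell=\mathbf s\cdot\mathbf d\ge d_0+\sum_{q\mid q_{i'}}d_{i'}=\sr_q(K)-1\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Suppose that for each $s$ there is a pair $(G,G')$ violating 1. or 2. By Lemma \ref{2.1}, only finitely many groups share a given system, so $r=\sr(G)\to\infty$. By Proposition \ref{3.1} we may suppose that $\exp(G')$ is constant, and we replace $n$ by a common multiple of both exponents. From now on the roles of $G$ and $G'$ are symmetric. We may suppose that each $\sr_q(G)$ and each $\sr_q(G')$ is constant or tends to infinity, and that $\sk^*(G')\le\sk^*(G)$. It suffices to prove the following assertion.

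\begin{enumerate}
\item[{\bf A.}] If $\sk^*(G')\le\sk^*(G)+o(r)$ and $\sr_q(G)\to\infty$, then $\sr_q(G')\ge\sr_q(G)$ along a subsequence.
\end{enumerate}

Indeed, applied to all such $q$, it gives $\sk^*(G)\le\sk^*(G')+O(1)$. Then it also applies with $G$ and $G'$ interchanged. So all unbounded ranks agree, contrary to the choice of the pairs.

Let $a_{q'}$ be the multiplicity of $C_{q'}$ in the primary decomposition of $G$. We may suppose that $a_{q'}\gg r$ for $q'\in\{q_1,\ldots,q_l\}$ and $a_{q'}=o(r)$ otherwise. Then $l\ge1$. Let $m_1$ be the least common multiple of $q_1,\ldots,q_l$.

\smallskip
\noindent CASE 1: $q\nmid m_1$. We set $m=\operatorname{lcm}(m_1,q)$, $d_0=\sr_q(G)-1$, and $u=1$. Note that $d_0=o(r)$.

\smallskip
\noindent CASE 2: $q\mid m_1$. We set $m=m_1$ and $u=\sr_q(G)-1$, and we choose a prime $d_0\nmid u$ with $d_0\to\infty$ and $d_0=o(r)$.

\smallskip
In both cases let $P=\lfloor d_0^{1/(l+1)}\rfloor$, and for $i\in[1,l]$ define $d_i$ by
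\[
d_i\equiv uP^i\pmod{d_0}\quad\text{and}\quad a_{q_i}-2d_0\le d_i<a_{q_i}-d_0\,.
\]
The resulting group $K$ embeds into $G$, and in CASE 1 we have $\sr_q(K)=\sr_q(G)$. In CASE 2 we enlarge $K$ by further summands $C_q$ until $\sr_q(K)=\sr_q(G)$, adding $q$ to the list of the $q_i$ if necessary. The group $K$ still embeds into $G$, since $\sr_{q'}(K)-\sr_q(K)\le\sr_{q'}(G)-\sr_q(G)$ for $q'\mid q$. The new multiplicity of $C_q$ is congruent modulo $d_0$ to $u(1-\sum P^i)$, where the sum is over all $i$ such that $q$ is a proper divisor of $q_i$.

In both cases, a fixed nontrivial combination of the $d_i$ with $i\ge1$ is congruent to $u\varphi(P)$, for a fixed nonzero polynomial $\varphi$ of degree at most $l$. Since eventually $0<|\varphi(P)|<d_0$, Condition (c) of Proposition \ref{4.3} holds. Conditions (a) and (b) hold by construction, as $\sk^*(K)=\sk^*(G)+o(r)$. This proves {\bf A}.

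Finally, the $j$-th largest invariant factor of $G$ is the least common multiple of all $q$ with $\sr_q(G)\ge j$, and the multiplicity of $C_q$ with $q=p^a$ is $\sr_q(G)-\sr_{pq}(G)$. This gives the last statement of the theorem.
\end{proof}

\section{Groups with a large homocyclic summand}\label{5}

To prove Theorem \ref{1.2}, we encode the zero-sum subsets of a long sequence over $F$ in the upper end of a set of lengths. We then show that every realization of this set reproduces them.

Let $h_1,\ldots,h_s$ be a basis of $F$ and $h_0=-(h_1+\ldots+h_s)$, so that $h_0\cdot\ldots\cdot h_s$ is an atom. For $t\in\N$ let $J=[0,s]\times[1,t]$, and write $h_i=h_\iota$ for $i=(\iota,\nu)\in J$. We set
\[
\mathcal P=\Big\{I\subset J\ \Big|\ \sum_{i\in I}h_i=0\Big\}\,.
\]
Note that $J\in\mathcal P$.

\begin{lemma}\label{5.1}
Let $b\ge2$ and $t>m(2^{7b^2}+s+1)$. Let $Y$ be a finite indexed family of elements of an abelian group $\overline G$ with $|\overline G|\le b$. Let $I_1,\ldots,I_m$ be maps from the zero-sum subfamilies of $Y$ to $\mathcal P$ which take disjoint unions to disjoint unions. Suppose that each member of $\mathcal P$ is a disjoint union of values of these maps. Then $F$ is a quotient of a subgroup of $\overline G$.
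\end{lemma}

\begin{proof}
Minimal zero-sum subfamilies have at most $b$ terms. We call a term {\it frequent} if its value occurs at least $7b$ times in $Y$. Let $\overline G_1$ be the subgroup generated by these values. Each element of $\overline G_1$ is the sum of at most $b$ frequent terms which avoid any $6b$ given terms.

We extend $I_j$ to all $X\subset Y$ with $|X|\le b$ and $\sigma(X)\in\overline G_1$. Let $i\in J$. We fix a minimal zero-sum family $Z$ with $i\in I_j(Z)$, and we take $Z=\emptyset$ if there is none. Then $i\notin I_j(Z')$ for all zero-sum families $Z'$ disjoint from $Z$. We choose $X'$ disjoint from $X\cup Z$ with $|X'|\le2b$ and $\sigma(X')=-\sigma(X)$, and we put $i$ into $I_j(X)$ if and only if $i\in I_j(X\cup X')$.

This does not depend on $X'$. For two disjoint choices $X',X''$, take $X^*$ with $\sigma(X^*)=\sigma(X)$ avoiding $X\cup X'\cup X''\cup Z$, and compare $(X\cup X')\cup(X^*\cup X'')$ with $(X\cup X'')\cup(X^*\cup X')$. Two arbitrary choices are compared with a third one disjoint from both. Choosing disjoint complements, we see that the extended map takes disjoint unions with at most $b$ terms to disjoint unions.

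For a frequent term $g$ let $\varphi_j(g)=\sum_{i\in I_j(g)}h_i$. These elements add up to zero on each minimal zero-sum family of frequent terms. Exchanging one term in such a family shows that $\varphi_j(g)$ depends only on the value of $g$. Every atom over the frequent values occurs as a subfamily, and these atoms generate all relations among the values. Hence $\varphi_j$ induces a homomorphism $\overline G_1\to F$.

Let $I=\{(\iota,\nu_\iota)\mid\iota\in[0,s]\}$, where the $\nu_\iota\in[1,t]$ are chosen independently and uniformly at random. There are at most $m2^{7b^2}$ sets $I_j(X_0)$ such that $X_0$ has no frequent term. Each nonempty one is contained in $I$ with probability at most $1/t$. For each $j$ the sets $I_j(g)$ are pairwise disjoint, so at most $(s+1)t$ of them have two or more elements. Each of those is contained in $I$ with probability at most $1/t^2$. Thus some $I$ contains no set of either kind. Since $I$ is a minimal nonempty member of $\mathcal P$, we have $I=I_j(X)$ for some $j$ and some minimal zero-sum family $X$. By the choice of $I$, it is a union of singletons $I_j(g)$ with $g$ frequent. So the image of $\varphi_j$ contains $h_0,\ldots,h_s$.
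\end{proof}

\begin{proposition}\label{5.2}
Let $m\ge2$ and finite abelian groups $F,F'$ be fixed. Suppose that $G=C_m^{d+1}\oplus F$ and $G'=C_m^{d+1}\oplus F'$ satisfy $\mathcal L(G)\subset\mathcal L(G')$. If $d$ is sufficiently large, then $G'$ has a subgroup $K$ such that $C_m^{d+1}$ embeds into $K$ and $F$ is a quotient of a subgroup of $G'/K$.
\end{proposition}

\begin{proof}
We let $d\to\infty$. Let $n$ be a common multiple of the exponents and $b=\max\{2,|F'|\}$, and fix $t$ as in Lemma \ref{5.1}. We fix positive real numbers $\alpha_i$, $i\in J$, which are linearly independent over $\Q$ and have sum at most $1/(20n^2)$. Let $\theta_i=\lfloor\alpha_id\rfloor$, $\theta(I)=\sum_{i\in I}\theta_i$, and $\Theta=\theta(J)$. Distinct elements of
\[
\Omega=\{0\}\cup\{\beta d-\theta(I)\mid\beta\in\N,\ I\in\mathcal P\}
\]
have distance $\gg d$.

\smallskip
\noindent{\it Step 1: The sets of lengths.} Let $m=q_1\cdot\ldots\cdot q_k$ with pairwise coprime prime powers. We use the construction preceding Proposition \ref{4.3} with $\mathbf d=(0,d,\ldots,d)$. For $i\in J$, let $x_i$ be the sum of $\theta_i$ of the elements $e_{1,\nu}$, using disjoint sets for distinct $i$, and let $g_i=h_i+x_i$. Let $V$ be the zero-sum sequence which is the product of $\prod_{i\in J}g_i$ and a reduced sequence of basis elements. We set $L_M=\sL(A_1^{mM}V)$ for $M\ge3$.

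Consider an atom which contains exactly the $g_i$ with $i\in S\ne\emptyset$, and $j$ terms $c$. Then $S\in\mathcal P$, and the terms different from the $g_i$ have cross number
\[
\mathbf f(j)\cdot\mathbf d+(1-1/q_1)\theta(S)-\epsilon\,\theta(S)+O(1)\,,
\]
where $\epsilon=0$ if $q_1\mid j$, and $\epsilon=1$ otherwise. We add the cross numbers of the terms different from the $g_i$ over all atoms of a factorization. This shows that its length is $mM\sk(A_1)-\beta d+\theta(I)+O(1)$. Here $\beta d$ is the sum of the numbers $\mathbf f(j)\cdot\mathbf d$, and $I$ is the union of the sets $S$ with $\epsilon=1$. We have $\beta\in\N_0$, and $I=\emptyset$ if $\beta=0$.

The value $\beta=0$ occurs. So does $\beta=1$ with any $I\in\mathcal P$, up to an error $O(1)$ in the length. To see this, take the three reduced zero-sum sequences with $(S,j)$ equal to $(I,m/q_1)$, $(\emptyset,m-m/q_1)$ and $(J\setminus I,0)$. Their factorizations have bounded length, and the remaining sequence is pure. Therefore
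\begin{equation}\label{e51}
\Gamma^+\subset\Omega+O(1)\,,
\end{equation}
and each set $\max L_M-L_M$ contains an element $d-\theta(I)+O(1)$ for every $I\in\mathcal P$.

We apply Lemma \ref{2.2} in $G'$ with $\rho=\sk(A_1)=\sk^*(G')+O(1)$. It provides $U$, $G_0$ and $A$. We set $K=\langle G_0\rangle$ and $\zeta=[U]\in Q$.

\smallskip
\noindent{\it Step 2: The structure of $\tG$.} Let $X\in\mathcal B(G_0)$ and $\ell,\ell'\in\sL(X)$. Lemma \ref{2.2}(b), applied to powers of $X^n$, shows that all multiples of $\ell-\ell'$ lie in $\Gamma^+-\Gamma^+$. By \eqref{e51} they have distance less than $d/4$ from $d\Z$, whence $d\mid\ell-\ell'$. Thus $\psi([X])=(\sk(X)-\ell)/d+\Z$ defines a homomorphism $Q\to\Q/\Z$. Moreover, non-tight atoms have cross number greater than $d/n$, and so nonzero elements of $Q$ have norm greater than $d/n$.

The following argument from \cite[Section 3]{Zh26} shows that $\psi$ is injective. Let $P$ be the $p$-component of $\tG/\ker\psi$. Then $\sk^*(P)\le(1-1/m)d+O(1)$. An element of $\ker\psi$ of $p$-power order is a sum of primary generators of $p$-power order, and these form a zero-sum sequence over $P$. We split it into atoms over $P$. By Lemma \ref{2.1}.1, each of them corresponds to an $X\in\mathcal B(G_0)$ with $\sk(X)<d$ and $\psi([X])=0$. Hence $\sk(X)\in\sL(X)$. So $X$ is a product of tight atoms, and $[X]=0$.

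Thus $Q$ is cyclic of order dividing $n$. Since $|\sL(U^{2n^2})|=O(1)$, Lemmas \ref{4.1} and \ref{2.3} give
\[
\sk^*(G')-O(1)\le\|\zeta\|\le\sk^*(\tG)\le\sk^*(G')+O(1)\,.
\]
As $\sr_q(\tG)\le\sr_q(G')+1$ for all $q$, the group $\tG$ has $d+O(1)$ summands $C_{q_\mu}$ for each $\mu\in[1,k]$, and $O(1)$ further summands. Consider the generators from Lemma \ref{2.3}. Let $E_\mu$ be the set of those which belong to a summand $C_{q_\mu}$, have order $q_\mu$, and have digit $q_\mu-1$ in $\zeta$. By the above inequalities, all but $O(1)$ generators lie in $E=E_1\cup\ldots\cup E_k$, and $|E_\mu|=d+O(1)$.

For $y\in\tG$ and $e\in E_\mu$, let $\pi_e(y)$ be the digit of $y$ at $e$ divided by $q_\mu$. We write $|\cdot|$ for the sum of the coordinates of a real vector. Then
\begin{equation}\label{e52}
\|y\|=|\pi(y)|+O(1)\,.
\end{equation}
The upper bound is clear. For the lower bound, let $y'\in\langle E\rangle$ have the digits complementary to those of $y$. Then $\zeta-y-y'$ is a combination of the $O(1)$ generators outside $E$, so $\|y\|\ge\|\zeta\|-|\pi(y')|-O(1)=|\pi(y)|-O(1)$. Similarly, for any $y,y'\in\tG$, the element of $\langle E\rangle$ whose coordinates are $\pi(y)+\pi(y')-\pi(y+y')$ modulo one has bounded norm. So \eqref{e52} shows that $\pi$ is additive modulo one, outside $O(1)$ coordinates. In particular, $\pi(j\zeta)$ agrees outside $O(1)$ coordinates with the vector $u(j)$ given by $u_e(j)=\{-j/q_\mu\}$ for $e\in E_\mu$.

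It follows that $\|my\|=O(1)$ for all $y$, whence $mQ=0$, and that $j\zeta\ne0$ for $m\nmid j$. Therefore $Q=\langle\zeta\rangle$ has order $m$. Let $X,\overline X$ be given by Lemma \ref{2.4} for $q=q_\mu$, and let $\ell,\overline\ell$ be lengths of them. Then $\sk(X\overline X)-\ell-\overline\ell$ is a positive multiple of $d$, so $\sr_{q_\mu}(K)\ge d+1$. Thus $C_m^{d+1}$ embeds into $K$, and $|G'/K|\le b$.

\smallskip
\noindent{\it Step 3: Configurations.} We regard $A$ as an indexed family and call a subfamily with sum in $K$ a {\it part}. Minimal nonempty parts have at most $b$ terms. A {\it configuration} is a finite family of zero-sum sequences $X_aT_a$, called blocks, where the $X_a$ are possibly empty parts which partition $A$, $T_a\in\mathcal F(G_0)$, and $\sum[T_a]=0$. Its {\it depth} is
\[
\max\sL(A)+\sum_a\big(\sk(T_a)-\max\sL(X_aT_a)\big)\,.
\]
The product of the $T_a$ becomes pure after multiplication by suitable tight atoms. So Lemma \ref{2.2}(b) shows that all depths lie in $\Gamma^+$. By \eqref{e51}, this has the following consequence.

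\begin{enumerate}
\item[{\bf A.}] If the depth changes by $O(1)$ in each step of a chain of configurations, then it changes by $O(1)$ along the whole chain.
\end{enumerate}

For a part $X$ and $y\in\tG$ with $\sigma(y)=-\sigma(X)$, let $(X,y)$ denote a block $XT$ with $[T]=y$ and $\sk(T)=\|y\|$. As $T$ has no tight divisor, it has only $O(1)$ disjoint zero-sum subsequences. So if $|X|$ is bounded, then this block contributes $|\pi(y)|+O(1)$ to the depth. Replacing it by $(X,y+j\zeta)$ and $(\emptyset,-j\zeta)$ therefore changes the depth by $-N(y,j)+O(1)$ modulo $d$, where
\[
N(y,j)=|\{e\in E\mid\pi_e(y)+u_e(j)\ge1\}|\,.
\]
Any blocks with disjoint parts can be completed to a configuration by one further block. Hence \eqref{e51} implies that
\begin{equation}\label{e53}
N(y,j)\equiv\theta(I)-\theta(I')+O(1)\pmod d\quad\text{for some }I,I'\in\mathcal P\,.
\end{equation}
Letting $j$ run through the multiples of $m/q_\mu$, we see that $\pi(y)$ is constant on $E_\mu$ outside $2\Theta+O(1)$ coordinates. Adding a multiple of $\zeta$ to $y$, we obtain an element $y(X)$ such that $x(X)=\pi(y(X))$ has at most $2k\Theta+O(1)$ nonzero coordinates. Since nonzero elements of $Q$ have norm greater than $d/n$, the element $y(X)$ is unique, and it is additive on disjoint bounded parts. We write $N_j(X)=N(y(X),j)$.

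The above replacements can be made simultaneously for disjoint parts, and the total change has distance at most $\Theta+O(1)$ from $d\Z$. Each single change is small modulo $d$. Performing the replacements one at a time, we see that changes of the same sign add up to at most $\Theta+O(1)$ in absolute value. As $N_1(X)=|\supp x(X)|$, it follows that
\begin{equation}\label{e54}
\sum_a|\supp x(X_a)|\le\Theta+O(1)
\end{equation}
for boundedly many disjoint bounded parts $X_a$. By \eqref{e53}, a minimal part satisfies $N_1(X)=O(1)$ or $N_1(X)\gg d$. In the first case we call $X$ {\it negligible}, and then $\|\pm y(X)\|=O(1)$. The same argument shows that a disjoint family of non-negligible minimal parts has $O(1)$ members. Let $Y_0$ be the union of a maximal such family.

\smallskip
\noindent{\it Step 4: Reduction to a bounded part.} Factorizations of $A$ are configurations with all $T_a$ empty. By Step 1, we can choose one of depth $0$ and, for each $I\in\mathcal P$, one of depth $d-\theta(I)+O(1)$. We modify these finitely many configurations in three stages. By \eqref{lip}, each single move changes the depth by $O(1)$, so that {\bf A} applies.

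First, as long as one of the original blocks contains a minimal part $X$ disjoint from $Y_0$, we replace $X$ there by a bounded sequence of class $-y(X)$, and we create the new block $(X,y(X))$. At the end, only the original blocks meeting $Y_0$ still contain terms of $A$, and each has fewer than $b$ such terms outside $Y_0$. Let $Y$ be a bounded part which contains all these remaining terms, for all the chosen configurations.

Second, any two partitions of a part into minimal parts are joined by moves which repartition at most $b$ minimal parts, because each desired minimal part meets at most $b$ current ones. By the additivity of $y(\cdot)$, such moves among the new blocks preserve the sum of the classes. So we may suppose that the new blocks consist of blocks with parts in $Y$ and of one fixed family of blocks covering $A\setminus Y$.

Third, multiplying and dividing by tight atoms, we replace each $T_a$ by a sequence of minimal cross number in its class, and we omit empty blocks. Only $O(1)$ blocks $(\emptyset,j\zeta)$ remain, since deleting $m$ equal ones lowers the depth by an amount $\gg d$.

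Thus, apart from the fixed blocks, each chosen configuration consists of boundedly many blocks
\begin{equation}\label{e55}
(X_a,\,y(X_a)+j_a\zeta)\,,\quad\text{where the $X_a$ partition $Y$ and }\sum j_a\equiv j^*\pmod m
\end{equation}
for a fixed $j^*$. Conversely, all such data define configurations.

\smallskip
\noindent{\it Step 5: Additivity.} For data as in \eqref{e55}, the vector $\sum u(j_a)-u(j^*)$ has a constant value $\beta_\mu\in\N_0$ on $E_\mu$. With $\beta=\sum\beta_\mu$, the depth is
\[
\gamma+\beta d+\sum_a\big(|x(X_a)|-N_{j_a}(X_a)\big)+O(1)\,,
\]
where $\gamma$ does not depend on the data. By \eqref{e54}, the sum has absolute value at most $\Theta+O(1)$. All depths are nonnegative, one of them is $O(1)$, and $\beta=0$ is possible. Hence $|\gamma|\le\Theta+O(1)$. By \eqref{e51}, the depth is therefore $\beta d-\theta(I)+O(1)$ with this same $\beta$ and some $I\in\mathcal P$, where $I=\emptyset$ if $\beta=0$.

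We first put $j^*$ on a block with empty part and take all other $j_a=0$. This gives $\gamma+\sum|x(X_a)|=O(1)$ for every partition of $Y$ into parts. Consequently $\sum x(X_a)=x(Y)$ holds outside $O(1)$ coordinates as an equality of real vectors, and for all data we have
\begin{equation}\label{e56}
\theta(I)=\sum_aN_{j_a}(X_a)+O(1)\,.
\end{equation}
The single block with part $Y$ gives $N_{j^*}(Y)=O(1)$.

Now consider the chosen configuration with $\beta=1$ and $I=J$. For all but $O(1)$ coordinates $e\in E_\mu$ we have
\[
\sum_a\big(x_e(X_a)+u_e(j_a)\big)=x_e(Y)+u_e(j^*)+\beta_\mu<2\,.
\]
Such a coordinate is counted at most once in \eqref{e56}, and it is not counted if $x_e(Y)=0$. Hence $|\supp x(Y)|\ge\Theta-O(1)$. Together with \eqref{e54}, this shows that for every partition of $Y$ the supports of the $x(X_a)$ are disjoint, up to $O(1)$ coordinates. Therefore each $N_j$ is additive on disjoint parts in $Y$, up to $O(1)$.

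Let $X\subset Y$ be a part and $j\in[1,m]$. We apply \eqref{e56} to the parts $X$, $Y\setminus X$, $\emptyset$ with the values $j$, $0$, $j^*-j$. It gives $N_j(X)=\theta(I_j(X))+O(1)$ for some $I_j(X)\in\mathcal P$. Since the $\alpha_i$ are linearly independent, each map $I_j$ takes disjoint unions to disjoint unions. For the same reason, \eqref{e56} for the chosen configurations shows that each $I\in\mathcal P$ is a disjoint union of sets $I_j(X)$. Now Lemma \ref{5.1}, applied to the image of $Y$ in $G'/K$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
Suppose that for infinitely many $N$ there is a group $G'\not\cong G=C_m^N\oplus F$ with $\mathcal L(G)=\mathcal L(G')$. By Theorem \ref{1.1}, after moving boundedly many summands $C_m$ into $F$ and passing to a subsequence, we have $G=C_m^{d+1}\oplus F$ and $G'=C_m^{d+1}\oplus F'$ with fixed $F,F'$ and $d\to\infty$. Proposition \ref{5.2} gives $|F|\le|G'/K|\le|F'|$, and by symmetry $|F|=|F'|$. It follows that $K\cong C_m^{d+1}$ and $G'/K\cong F$. Writing $G[q]=\{g\in G\mid qg=0\}$, we obtain
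\[
|G'[q]|\le|K[q]|\cdot|(G'/K)[q]|=|G[q]|
\]
for every prime power $q$. By symmetry equality holds for all $q$. Thus $G\cong G'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
A group $G$ of exponent $n$ has the form $C_{q_1}^a\oplus C_{q_2}^b$, where $q_1,q_2$ are the two prime powers dividing $n$. If $a,b\ge s(n)$ and $\mathcal L(G)=\mathcal L(G')$, then $G$ embeds into $G'$ by Theorem \ref{1.1}, and $G\cong G'$ by Lemma \ref{2.1}.2. The groups with $\min\{a,b\}<s(n)$ form finitely many families, and Theorem \ref{1.2} applies to each of them.
\end{proof}

\end{document}
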